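# Normality of the toric varieties of motivic multiple zeta values, without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burmester, Charlton, Kidambi, Lotter and Preiß proved that the toric variety of motivic multiple zeta values of weight $j$ is normal exactly for $j\le 15$, $j=17$ and $j=19$. Their proof of normality is a machine computation, weight by weight. We replace it by one elementary rounding argument for partitions, and we shorten their proof of non-normality. We also give short proofs of their results on dimensions and on the degrees of the defining equations.

## 1. Statements and previous work

Let $H$ be a polynomial ring over $\mathbb C$ whose generators have positive integer weights, with $\lambda_i<\infty$ generators of weight $i$. Let $R_j(H)$ be the subalgebra generated by the monomials of weight $j$. Since it is generated by monomials, $X_j(H)=\operatorname{Proj}R_j(H)$ is a toric variety. It lies in a projective space with one coordinate $Y_m$ for each monomial $m$ of weight $j$, and its ideal $I_j(H)$ is spanned by binomials.

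The variety $X_j(H)$ is a cone. Its *base* $X_j^0(H)$ is obtained by discarding the coordinates that occur in no minimal binomial generator of $I_j(H)$. Thus $R_j(H)$ is a polynomial ring over the homogeneous coordinate ring of $X_j^0(H)$.

By Brown [1, Theorem 8.1], the algebra $\mathcal Z^{\mathfrak m}$ of motivic multiple zeta values is the polynomial ring on the Lyndon words in the letters $2<3$. The weight of a word is the sum of its letters. As in [2], we take this as the definition and extend scalars to $\mathbb C$. The words $2$, $3$, $2\cdots23$ and $2\cdots233$ are Lyndon, and no Lyndon word has weight $1$, $4$ or $6$. So the set of weights of generators is
$$W=\{2,3,5,7,8,9,\dots\}.$$

**Theorem A** ([2, Theorem 3.15]). *Let $j\ge2$. If $j\le15$ or $j\in\{17,19\}$, then $X_j(\mathcal Z^{\mathfrak m})$ and $X_j^0(\mathcal Z^{\mathfrak m})$ are projectively normal, hence normal. For every other $j$, neither is normal.*

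The companion results of [2] also concern the regularized stuffle algebra $S$. This is the polynomial ring on the Lyndon words in the positive integers, other than the word $1$. It has no generator of weight $1$, one of weight $2$, two of weight $3$, and at least one of every larger weight.

**Theorem B** (cf. [2, Theorem 3.11, Proposition 3.18, Theorem 5.3]). *Let $(H,\sigma,j_0)$ be $(\mathcal Z^{\mathfrak m},5,11)$ or $(S,3,8)$.*

1. *For $j\ge8$, $\dim X_j(H)=\lambda_j+\sum_{i\le j-2}\lambda_i-1$. For $j\ge j_0$, $\dim X_j^0(H)=\sum_{i\le j-\sigma}\lambda_i-1$.*
2. *For $j=16$, $j=18$ and $j\ge20$, neither $X_j(H)$ nor $X_j^0(H)$ is normal.*
3. *For $n\ge3$ and every $j\ge3\cdot10^{n+1}$, the ideal $I_j(H)$ has a minimal generator of degree $n$.*

**Previous proofs.** The only proof of Theorem A that I know of is in [2]. It obtains normality from computations in Oscar, on polytopes of dimension up to $16$ [2, Table 1]. It obtains non-normality by describing the semigroup at a vertex of a polytope and ruling out decompositions, separately for even and odd $j$. The unboundedness of the degrees of generators is deduced there from the rigid magic squares of Colmenarejo, Galuppi and Michałek [3].

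Normality here is related to the integer round-up property of cutting stock problems, studied by Marcotte [5]. Ripatti and Kartak [6] showed by computer search that this property always holds for stock length at most $15$ and can fail for length $16$. We do not use their result.

**What is new.**

- The normal half of Theorem A is proved by hand (Section 4), with no polytope computation. The proof applies to every polynomial ring with generator weights in $W$, whatever the multiplicities $\lambda_i$.
- For the non-normal half (Section 3) we keep the witnesses of [2], but a single divisibility observation verifies them for both parities.
- An explicit cycle replaces the rigid magic squares (Section 5). It gives a generator of degree $n$ for all large $j$, whereas [2] gives generators of large degree for some $j$.

The two lemmas of Section 2 are condensed from [2, Lemma 3.10, Proposition 3.9] and are proved in full. The only result on normality that we quote is the textbook criterion [4, Theorem 1.3.5]: the algebra of an affine semigroup is normal if and only if the semigroup is saturated in the group it generates.

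## 2. The lattice, the base and the dimension

Write $x_i$ for a fixed generator of weight $i$, and put $x=x_2$, $y=x_3$.

**Lemma 1.** *Let $j=6$ or $j\ge8$. Let $V$ be a set of generators containing $x$ and $y$, each of weight $j$ or at most $j-2$. The weight-$j$ monomials in $V$ generate the group of all Laurent monomials in $V$ whose weight is divisible by $j$.*

*Proof.* Every nonnegative integer except $1$ is the weight of a monomial in $x,y$. Take such a monomial $g$ of weight $j-6$. The group generated contains $gx^3$ and $gx^3/gy^2=x^3/y^2$. Hence it contains every Laurent monomial in $x,y$ of weight divisible by $j$. For each other $v\in V$ it contains $v$ times a monomial in $x,y$, which can be used to cancel $v$ from any Laurent monomial. ∎

**Lemma 2.** *In the setting of Theorem B, let $j\ge j_0$, and let $H'$ be the subring on the generators of weight at most $j-\sigma$. Then $X_j^0(H)=X_j(H')$.*

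*Proof.* There is at most one monomial of each weight below $\sigma$. There are at least two of weights $\sigma$ and $\sigma+1$, and hence, multiplying by powers of $x$, of every weight $\ge\sigma$.

Let $m$ have weight $j$. If $m$ contains a generator of weight greater than $j-\sigma$, then no other monomial of weight $j$ contains that generator. So $Y_m$ cancels from every binomial relation, and is discarded.

Otherwise $m=ab$ with $a$ and $b$ of weight at least $\sigma$. Indeed, take for $a$ a generator of weight $\ge\sigma$ dividing $m$, if there is one. If not, take one of $x^3,xy,y^2$ when $H=\mathcal Z^{\mathfrak m}$, and $x^2$ when $H=S$. Choose monomials $a'\ne a$ and $b'\ne b$ of the same weights as $a$ and $b$. Then $Y_m$ occurs in the minimal relation $Y_{ab}Y_{a'b'}-Y_{ab'}Y_{a'b}$. ∎

*Proof of Theorem B(1).* The group in Lemma 1 has rank $|V|$, so the corresponding projective variety has dimension $|V|-1$. Generators of weight $j-1$ divide no monomial of weight $j$. Apply this to $H$ and to $H'$. ∎

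## 3. The non-normal weights

We prove Theorem B(2), which includes the second half of Theorem A. Let $j\ge16$ be even or $j\ge21$ be odd. Put $(g,k)=(1,j/2)$ in the first case and $(g,k)=(x_5,(j-5)/2)$ in the second, so that $k\ge8$. Set
$$z=x_5x_{j-5},\qquad m=x_{j-6}\,x^2y\,g\,x_kx_{k-1}.$$
These monomials have weights $j$ and $2j$. They involve only generators of weight at most $j-5$, so by Lemma 2 the following applies to both $X_j$ and $X_j^0$.

By Lemma 1, $m/z^2$ is a rational function on the variety. Its square is regular on the affine chart $Y_z\ne0$, because
$$m^2=(x_{j-6}x^3)\,(x_{j-6}y^2)\,(g\,x_k^2)\,(g\,x\,x_{k-1}^2)$$
is a product of four monomials of weight $j$.

If $m/z^2$ were regular on this chart, some $mz^N$ would be a product of monomials of weight $j$. The factor containing $x_{j-6}$ would give a divisor of $mz^N$ of weight $6$. But the generators of weight at most $6$ in $mz^N$ have weights $2,2,3,5,\dots,5$, and no selection of these sums to $6$. So the chart is not normal. ∎

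## 4. The normal weights

From now on $j\le15$ or $j\in\{17,19\}$. A *part* is an element of $W$, and a *block* is a multiset of parts with sum $j$. We identify multisets with their vectors of multiplicities. In a block, $2^*$ stands for as many $2$s as are needed to reach the sum $j$, possibly none.

**Proposition 3.** *Let $M$ be a multiset of parts whose sum is divisible by $j$. If $M$ is a nonnegative real combination of blocks, then $M$ is a sum of blocks.*

This completes the proof of Theorem A, as follows. Let $H$ have generator weights in $W$. Suppose that $m$ lies in the group generated by the weight-$j$ monomials, and that a positive power of $m$ is a product of such monomials. Then $m$ has nonnegative exponents, and the multiset of weights of its generators satisfies the hypothesis of Proposition 3. Splitting this multiset into blocks factors $m$ into monomials of weight $j$. So the semigroup is saturated and $R_j(H)$ is normal. The coordinate ring of $X_j^0(H)$ is then normal too, because $R_j(H)$ is a polynomial ring over it.

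To prove Proposition 3, write $M=\sum_B\mu(B)B$. Call $\mu(B)$ the *mass* of $B$, and say that $B$ is *used* if $\mu(B)>0$. Parts are always counted with mass. The total mass $\ell$ is the sum of $M$ divided by $j$, so it is an integer. An *exchange* takes a small equal mass of a few used blocks and redistributes their parts into new blocks. It does not change $M$.

The plan is to reduce to blocks made of two or three odd parts. There are at most five such blocks, and their masses are easy to round.

### 4.1. Low, middle and high blocks

Give the part $2$ rank $0$, each odd part rank $1$, and each even part $\ge8$ rank $2$. Extend the rank additively. The *excess* $w-3\operatorname{rank}(w)$ of a part $w$ is even. It is $0$ for $w=3$, it is $2$ for $w=2,5,8$, and it is at least $4$ otherwise.

Put $r=3$ if $j$ is odd and $r=2$ if $j$ is even. The rank of a block has the parity of $j$ and is at most $j/3$. So it is $r-2$, $r$ or $r+2$, and we call the block *low*, *middle* or *high* accordingly.

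**(∗)** *Every high block contains $3,3,3$, except $(8,3,3)$ for $j=14$, and $(8,5,3,3)$ and $(8,8,3)$ for $j=19$.*

Indeed, if a high block has at most two $3$s, its other parts have total rank at least $r$. For even $j$ their excess is $j-12\le2$, which leaves only a single $8$. For odd $j$ it is $j-15\le4$, which leaves only $8,5$ and $8,8$.

Let $s$ and $h$ be the total masses of the low and of the high blocks.

**Lemma 4.** *We can choose $\mu$ so that $s$, $h$ and, for $j=14$, $\mu(8,3,3)$ are integers.*

*Proof.* The possible $\mu$ form a compact set. Choose one with $s$ minimal. Since $\operatorname{rank}(M)=r\ell+2(h-s)$ has the parity of $j\ell$, the difference $h-s$ is an integer.

Suppose that $s\notin\mathbb Z$. Then $h>0$, so $j\ge12$. For even $j$ the only low block is $(2^*)$. For odd $j$, the low blocks with fewer than three $2$s are exactly the blocks with an odd part greater than $j-6$. Counting these parts shows that their total mass is an integer. In both cases, some used low block contains $2,2,2$.

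Exchanging these $2$s with $3,3$ from a high block would lower $s$. So by (∗), $j=19$ and the only used high block is $(8,8,3)$. No used low block contains four $2$s, since exchanging them with an $8$ would also lower $s$. Hence $(13,2,2,2)$ is used, and every used low block has an odd part $\ge13$. The only other block with such a part is $(13,3,3)$. So, modulo $1$,
$$\mu(8,8,3)\equiv s,\qquad \mu(13,3,3)\equiv-s.$$

The remaining used blocks are middle, and their total mass is $\equiv-s$. Each is of the form $(u,p,2^*)$ or $(p,q,q',2^*)$, with $u\ge8$ even and $p,q,q'\le11$ odd. We make two counts.

- Counting even parts $\ge8$, the first kind has mass $\equiv-2s$. So the second kind has mass $\equiv s$, and some block of the second kind is used.
- The number of $3$s in the remaining blocks is $\equiv-s+2s=s$. Since $\mu(16,3)$ is the number of $16$s in $M$, some remaining block other than $(16,3)$ contains a $3$.

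We may therefore assume that a block $(p,q,3,2^*)$ of the second kind is used. For if not, a used block of the first kind contains $3,2$, and a used block of the second kind contains $5$, because $3\cdot7>19$. Exchanging $3,2$ with $5$ produces such a block and changes no rank. But now the exchange
$$(13,2,2,2)+(8,8,3)+(p,q,3,2^*)\ \longrightarrow\ (13,3,3)+(8,p,2^*)+(8,q,2^*)$$
lowers $s$. (Both sides have the same sum, so they have equally many $2$s.) This contradiction shows that $s$ and $h$ are integers.

For $j=14$, also maximize $\mu(8,3,3)$ subject to $s$ being minimal. Then $(8,2,2,2)$ and a high block other than $(8,3,3)$ are not both used, since we could exchange $2,2,2$ with $3,3$. So $\mu(8,3,3)$ equals either $h$ or the number of $8$s in $M$. ∎

### 4.2. Rounding pairs and triples

For odd $t\ge3$, let $N_t$ count the odd parts that are at least $t$.

**Lemma 5.** *Consider a nonnegative combination of blocks, each consisting of exactly $r$ odd parts, with integer total mass $m$. Its masses can be replaced by nonnegative integers with the same total, so that neither the number of $9$s nor any $N_t$ drops by $1$ or more. For $j=19$ we can also ensure that the mass of $(11,5,3)$ drops by less than $1$, and that the mass of $(9,5,5)$ does not drop.*

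*Proof.* First let $r=3$. For $j\le11$ there is at most one such block, and nothing to prove. For larger $j$ the blocks are listed below, each under the name of its mass. A missing block has mass $0$.

| $j$ | $a$ | $b$ | $c$ | $d$ | $e$ | $N_7,\ N_9,\ N_{11},\ N_{13}$ | number of $9$s |
|---|---|---|---|---|---|---|---|
| 13 | 7,3,3 | 5,5,3 | | | | $a,\ 0,\ 0,\ 0$ | $0$ |
| 15 | 9,3,3 | 7,5,3 | | 5,5,5 | | $a+b,\ a,\ 0,\ 0$ | $a$ |
| 17 | 11,3,3 | 9,5,3 | 7,7,3 | 7,5,5 | | $m+c,\ a+b,\ a,\ 0$ | $b$ |
| 19 | 13,3,3 | 11,5,3 | 9,7,3 | 9,5,5 | 7,7,5 | $m+c+e,\ m-e,\ a+b,\ a$ | $m-(a+b)-e$ |

Round the four numbers
$$a,\qquad a+b,\qquad e,\qquad c+e$$
down, and let $d$ take up the difference. The new masses are nonnegative integers, and $d$ does not drop. Each of $a,b,c,e$ changes by less than $1$, and so stays $0$ if it was $0$. For $j=13$ we have $a+b=m$, so $d$ stays $0$.

No entry in the last two columns drops by $1$ or more. The same holds for $N_3=3m$ and for $N_5=3m-a-(a+b)-c$. The other $N_t$ vanish.

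Now let $r=2$. For $j\le6$ there is at most one block. For $8\le j\le14$, append a $5$ to every block, round as above with $j+5$ in place of $j$, and remove a $5$ from every block. This is possible because the triples containing a $5$ are those in columns $b,d,e$, and $a=c=0$ is preserved. ∎

### 4.3. Proof of Proposition 3

Take $\mu$ as in Lemma 4.

**Absorb the $2$s.** In each block that has an odd part, merge all the $2$s into one odd part. This changes no rank. The resulting real combination $M'$ has the same sum, the same even parts $\ge8$ and the same $N_3$ as $M$. Moreover $N_t(M')\ge N_t(M)$ for all $t$.

**Reduce to pairs or triples.** Perform two operations in turn.

- (i) If $j=19$, split every $8$ into $5,3$. Let $n$ be the number of $8$s in $M$.
- (ii) In every high block other than $(8,3,3)$, fuse three $3$s into one $9$. This is possible by (∗). The total mass $k$ of these blocks is an integer by Lemma 4.

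The only low block now is $(j)$ or $(2^*)$, and the only possible high block is $(8,3,3)$. Both have integer mass. An even part $u\ge8$ lies in at most one middle block, namely $(u,j-u)$ or $(u,2^*)$. Counting the parts $u$ shows that this block has integer mass too. All other blocks consist of $r$ odd parts, and their total mass is therefore an integer. Round them by Lemma 5. Now every mass is an integer.

**Undo (ii).** There were at least $k$ parts $9$ before rounding, so there still are. Split $k$ of them into $3,3,3$. If $j=19$, use those in blocks $(9,5,5)$ first.

**Undo (i).** Let $j=19$. Let $b,d$ be the masses of $(11,5,3)$ and $(9,5,5)$ just before rounding, and $b',d'$ their masses just after. Each $8$ of $M'$ lay in $(11,8)$, $(8,5,3,3)$ or $(8,8,3)$. The first of these became $(11,5,3)$, and the other two became $(9,5,5)$ through (i) and (ii). Hence
$$n\le b+2\min(d,k)<b'+2\min(d',k)+1.$$
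We now have $b'$ blocks $(11,5,3)$ and $\min(d',k)$ blocks $(5,5,3,3,3)$. So there are at least $n$ disjoint pairs $5,3$, each inside a block. Fuse $n$ of them into $8$s.

**Release the $2$s.** We have obtained a sum of blocks $P$, and $P-M'$ is exactly the change made by rounding. So $P$ has the same sum, the same even parts $\ge8$ and the same number of odd parts as $M$. Also $N_t(P)>N_t(M')-1\ge N_t(M)-1$, so $N_t(P)\ge N_t(M)$ by integrality.

Therefore the $i$th largest odd part $p_i$ of $P$ is at least the $i$th largest odd part $q_i$ of $M$. Inside its block, replace $p_i$ by $q_i$ and $(p_i-q_i)/2$ parts $2$. The result is a sum of blocks that agrees with $M$ in all parts other than $2$. It has the same sum as $M$, so it equals $M$. ∎

## 5. Relations of large degree

*Proof of Theorem B(3).* Put $C=10^{n+1}$ and let $j\ge3C$. For $1\le i\le n$ choose generators $a_i$ and $b_i$ of weights $10^i$ and $C+10^i$. Read subscripts modulo $n$. The monomials $a_ib_{i+1}$ and $b_ia_{i+1}$ have the same weight, which is less than $j/2$. Choose a generator $w_i$ that completes them to weight $j$.

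Consider a factorization of $m=\prod_i w_ia_ib_i$ into $n$ monomials of weight $j$. Each $w_i$ has weight greater than $j/2$, so each factor contains exactly one $w_i$. Comparing decimal digits of weights, where no carries occur, shows that this factor is $w_ia_ib_{i+1}$ or $w_ib_ia_{i+1}$. The choice at $i$ forces the choice at $i+1$. So $m$ has exactly two factorizations, and they give the relation
$$F=\prod_iY_{w_ia_ib_{i+1}}-\prod_iY_{w_ib_ia_{i+1}}.$$

The ideal $I_j(H)$ is graded by the monomials of $H$, and $F$ spans its component of multidegree $m$. If $F$ were generated by relations of lower degree, this component would contain a nonzero multiple of some coordinate. But no coordinate divides $F$. So $F$ is a minimal generator of degree $n$. ∎

## References

[1] F. Brown, *Mixed Tate motives over $\mathbb Z$*, Ann. of Math. (2) 175 (2012), 949–976.

[2] A. Burmester, S. Charlton, A. Kidambi, F. Lotter and R. Preiß, *Toric varieties from multiple zeta values*, arXiv:2610.37351 (2026).

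[3] L. Colmenarejo, F. Galuppi and M. Michałek, *Toric geometry of path signature varieties*, Adv. in Appl. Math. 121 (2020), 102102.

[4] D. Cox, J. Little and H. Schenck, *Toric Varieties*, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

[5] O. Marcotte, *The cutting stock problem and integer rounding*, Math. Programming 33 (1985), 82–92.

[6] A. V. Ripatti and V. M. Kartak, *Constructing an instance of the cutting stock problem of minimum size which does not possess the integer round-up property*, Diskretn. Anal. Issled. Oper. 27 (2020), no. 1, 127–140.
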